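\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HF}{\mathbf{HF}}
\newcommand{\HFnt}{\mathbf{HF}_{\mathrm{nt}}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfu}{\mathfrak{u}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{Closed exotic 4-manifolds by a dimension count}
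\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine, Lidman, and Piccirillo built an exotic $\CP\conn 9\CPb$ with a free involution, whose quotient was the first exotic closed oriented 4-manifold with definite intersection form. We give a short proof of their theorem, for the same two manifolds, in which a dimension count replaces their computation of Heegaard Floer cobordism maps. We also observe that Dolgachev surfaces admit free involutions, so that the existence of exotic definite manifolds follows from theorems that predate Floer-theoretic and Seiberg--Witten methods.
\end{abstract}

\maketitle

\section{Introduction}

For more than thirty years after Donaldson \cite{Don} found a second smooth structure on $\CP\conn 9\CPb$, every closed orientable 4-manifold known to be exotic had indefinite intersection form. In 2023, Levine, Lidman, and Piccirillo \cite{LLP} gave a definite example with fundamental group $\Z/2$. They assembled its double cover from two corks and ten 2-handles, and distinguished it using Heegaard Floer homology. Stipsicz and Szab\'o \cite{SS1} then obtained infinitely many smooth structures on the same topological manifold, using knot surgery and Seiberg--Witten invariants. Smaller definite examples followed in \cite{SS2,BSS}, and Lidman and Piccirillo \cite{LP} reused half of the original construction to build an exotic $\CP\conn 5\CPb$. These papers all treat new manifolds. For the two manifolds of \cite{LLP}, the original proof is the only one we know.

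The purpose of this note is to prove that those two manifolds are exotic without computing the individual cobordism maps on which that proof rests. Once the handles are attached in a different order, it is enough to know that a surjection between two-dimensional vector spaces is injective.

\subsection{The construction}

Let $Q_n$ be the pretzel knot $P(3,-3,2n)$. It is a band sum of a two-component unlink, the band being the third twist region. Let $\gamma$ be a small unknot encircling the band, and let $\mu$ be a meridian of $Q_n$. Then $\lk(\gamma,Q_n)=0$, and blowing down a $-1$-framed copy of $\gamma$ turns $Q_n$ into $Q_{n+1}$. Put $M_n=S^3_0(Q_n)$. The knot $Q_0$ is the square knot, which is fibered of genus 2. It can be placed in $\R^3\cup\{\infty\}$ so as to pass through $0$ and $\infty$ and be invariant under $v\mapsto -v$. This symmetry induces a free, orientation-reversing involution $\zeta$ of $M_0$.

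\begin{construction}[{\cite[Construction 1.1]{LLP}}]\label{constr}
Attach a $+1$-framed 2-handle along a meridian to the exterior of the ribbon disk for $Q_{-4}$. The result is a contractible manifold $C$ with boundary $Y=S^3_{-1}(Q_{-4})$. Identify $Y$ with $+1$ surgery on the stevedore knot $P(3,-3,-1)$, and let $\sigma$ be one of the two cork involutions of this manifold found by Dai, Hedden, and Mallick \cite{DHM}. Let $Z$ be the cobordism from $Y$ to $M_0$ given by $-1$-framed 2-handles along $\mu$ and along four parallel, unlinked copies of $\gamma$. Set
\[
V=C\cup_\sigma Z,\qquad \E=V\cup_\zeta V .
\]
Swapping the copies of $V$ is a free, orientation-preserving involution of $\E$. Its quotient is $\RR$.
\end{construction}

Let $Z_0$ be the quotient of $S^2\times S^2$ by a free, orientation-preserving involution. It is a rational homology sphere with fundamental group $\Z/2$. A particular involution is chosen in \cite{LLP}, but the choice will not matter.

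\begin{theorem}[{\cite[Theorem 1.2]{LLP}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\E$ is an exotic $\CP\conn 9\CPb$.
\item $\RR$ is an exotic $Z_0\conn 4\CPb$.
\end{enumerate}
\end{theorem}

Here \emph{an exotic $X$} is a smooth manifold homeomorphic to $X$ and not diffeomorphic to it.

\begin{remark}
The identification of $Y$ with a surgery on the stevedore knot, given in \cite[\S3]{LLP}, is part of the definition of $\E$, since it is what gives $\sigma$ a meaning. Apart from this definition, we use no result of \cite{LLP}. The proof works for any orientation-preserving identification and for either involution.
\end{remark}

\subsection{The dimension count}

The main task is to show that $V$ has a nonzero relative invariant in a spin$^c$ structure that is non-torsion on $M_0$. In \cite{LLP} the $\gamma$-handles are attached first, so the cobordism passes through five homology spheres. The authors determine the Floer homology and conjugation action of each one, and then follow a preferred basis through every handle, one spin$^c$ structure at a time. This takes $d$-invariants, the adjunction relations, and a nonvanishing theorem for knot Floer homology.

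We attach the $\mu$-handle first. Every later level then has $b_1=1$, and we can discard its torsion spin$^c$ structure. The exact triangle now shows directly that $Z$ maps the Floer homology of $Y$ \emph{onto} the non-torsion Floer homology of $M_0$, which has dimension two. This map kills the relative invariant $x$ of $C$, and the submodule generated by $x$ has codimension two. So that submodule is the entire kernel, and $\sigma_*x$ lies outside it. None of the machinery listed in the previous paragraph is needed.

The remaining ideas are borrowed. As in \cite{LLP}, we quote the action of $\sigma$ from \cite{DHM}, pair two relative invariants in a one-dimensional group, and finish with a theorem of Wall. We arrange that last step as in \cite{LP}. Our treatment of the $\gamma$-handles is modeled on Ozsv\'ath and Szab\'o's treatment of Lefschetz handles \cite[\S5]{OSsymp}. For the homeomorphism type of $\RR$ we follow \cite{SS1} in quoting Hambleton and Kreck. This removes the need to identify the untwisted versions of $\E$ and $\RR$, which in \cite{LLP} relies on \cite{Lev}.

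\subsection{An additional result}

If one asks only for \emph{some} exotic $Z_0\conn 4\CPb$, there is a still shorter route, which requires no new computation of any smooth invariant.

\begin{theorem}\label{thm:dolgachev}
For all coprime $p,q>1$, there is a Dolgachev surface of type $(p,q)$ with a free antiholomorphic involution. The quotient is an exotic $Z_0\conn 4\CPb$.
\end{theorem}

Here the exoticness of the cover is taken from \cite{Don,FM}, and only the involution has to be supplied. This theorem plays no part in the proof of Theorem~\ref{thm:main}.

\subsection*{Organization}
Section~\ref{sec:background} states the Floer-theoretic results that we quote. Section~\ref{sec:count} contains the dimension count, and Section~\ref{sec:closed} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:dolgachev} is proved in Section~\ref{sec:dolgachev}.

\section{Heegaard Floer background}\label{sec:background}

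We work over $\F=\Z/2$. For a closed, connected, oriented 3-manifold $N$, let $\HF(N,\mfs)$ be the $U$-completion of $HF^-(N,\mfs)$, and let $\HF(N)$ be the sum over all spin$^c$ structures. Thus $\HF(S^3)=\F[[U]]$, with $1$ in degree $0$. Let $\HFnt(N)$ be the sum over the \emph{non-torsion} spin$^c$ structures, and let $\pi\colon\HF(N)\to\HFnt(N)$ be the projection.

A spin$^c$ cobordism $(W,\mft)$ induces an $\F[[U]]$-linear map $F_{W,\mft}$, and the sums $F_W=\sum_\mft F_{W,\mft}$ compose functorially \cite{OSfour}. If $X$ is a compact 4-manifold with connected boundary, its relative invariants are
\[
\Psi_{X,\mft}=F_{X\smallsetminus B^4,\mft}(1),\qquad \Psi_X=\sum_\mft\Psi_{X,\mft}\in\HF(\partial X).
\]
The group $\HF(N)$ is the linear dual of $HF^+(-N)$, compatibly with cobordism maps \cite[Theorem 3.5]{OSfour}, so results stated for $HF^+$ carry over; see also \cite[\S2]{MO}. We use the following standard facts.

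\begin{enumerate}
\item[(F1)] For a knot $K\subset N$ with consecutive framings $k$ and $k+1$, the maps $F_W$ of the three 2-handle cobordisms form an exact triangle
\[
\HF(N)\to\HF(N_k(K))\to\HF(N_{k+1}(K))\to\HF(N)
\]
\cite[Theorem 9.12]{OSprop}, \cite[Theorem 4.5]{OSdouble}.

\item[(F2)] The group $\HFnt(N)$ is annihilated by a power of $U$. It is zero if $N$ is a connected sum of copies of $S^1\times S^2$ \cite{OSprop}.

\item[(F3)] Since $M_0$ fibers over the circle with genus 2 fiber, $\HFnt(M_0)=\F\oplus\F$. There is one summand in each of the two spin$^c$ structures $\mfs_\pm$ whose first Chern classes evaluate to $\pm2$ on the fiber \cite[Theorem 5.2]{OSsymp}, \cite[Theorem 7.1]{OSprop}.

\item[(F4)] The conjugation involution $\iota$ takes $\Psi_{X,\mft}$ to $\Psi_{X,\bar\mft}$ \cite[Theorem 3.6]{OSfour}. If $X$ is contractible, then $\Psi_X$ has degree $0$ and is not $U$-torsion \cite[\S9]{OSabs}.

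\item[(F5)] For non-torsion $\mfs$ there is a nondegenerate pairing of $\HF(N,\mfs)$ with $\HF(-N,\mfs)$. Let $X$ be closed with $b_1=0$ and $b^+=1$, and let $L\subset H_2(X;\Q)$ be a line of square-zero classes. Let $\mfu$ be a spin$^c$ structure with $c_1(\mfu)|_L\neq0$ and $c_1(\mfu)^2=2\chi(X)+3\sign(X)$. If $X=X_1\cup_NX_2$ and the image of $H_2(N;\Q)$ is $L$, then
\[
\Phi_{X,\mfu,L}=\langle\Psi_{X_1,\mfu|_{X_1}},\Psi_{X_2,\mfu|_{X_2}}\rangle\in\F
\]
does not depend on the choice of $N$ \cite[\S2.4]{OSsymp}.
\end{enumerate}

We also need one computation, on the stevedore surgery. It holds for both of the involutions allowed in Construction~\ref{constr}.

\begin{theorem}[Dai--Hedden--Mallick {\cite[Example 4.7]{DHM}}]\label{thm:DHM}
The module $\HF(Y)$ has generators $v_1,v_2,v_3$ of degree $0$ and relations $Uv_1=Uv_2=Uv_3$. The map $\iota$ fixes $v_2$ and exchanges $v_1$ with $v_3$. The map $\sigma_*$ preserves the set $\{v_1,v_3\}$ and takes $v_2$ to $v_1+v_2+v_3$.
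\end{theorem}

\section{The relative invariant of \texorpdfstring{$V$}{V}}\label{sec:count}

The five attaching circles of $Z$ all lie in $Y$, so the handles may be attached in any order. Taking $\mu$ first and blowing down one circle at a time, we write $Z$ as the composite
\[
Y\xrightarrow{\ A\ }M_{-4}\xrightarrow{B_{-4}}M_{-3}\xrightarrow{B_{-3}}M_{-2}\xrightarrow{B_{-2}}M_{-1}\xrightarrow{B_{-1}}M_0 .
\]
Here $A$ is the $\mu$-handle and each $B_n$ is a $\gamma$-handle.

\begin{lemma}\label{lem:gamma}
The map $F_{B_n}$ commutes with $\pi$ and restricts to an isomorphism from $\HFnt(M_n)$ to $\HFnt(M_{n+1})$.
\end{lemma}

\begin{proof}
Let $M'$ be $0$-surgery on both components of $Q_n\cup\gamma$. Sliding a strand of $Q_n$ over $\gamma$ passes that strand through the band, and leaves the framing unchanged because $\lk(\gamma,Q_n)=0$. Use such slides to remove the ribbon singularities. The knot then bounds an embedded disk disjoint from $\gamma$, so $M'$ is $0$-surgery on a two-component unlink. By (F2), $\HFnt(M')=0$.

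Now consider the triangle (F1) for $\gamma\subset M_n$:
\[
\HF(M_n)\xrightarrow{F_{B_n}}\HF(M_{n+1})\to\HF(M')\to\HF(M_n).
\]
Choose a Seifert surface for $Q_n$ that misses $\gamma$, and cap it off. The resulting surface $\Sigma$ lies in all three manifolds, each of the three cobordisms contains $\Sigma\times I$, and $\Sigma$ generates both $H_2(M_n)$ and $H_2(M_{n+1})$. The triangle therefore splits as a direct sum according to the value of $\langle c_1,[\Sigma]\rangle$. Where this value is nonzero, the third term vanishes.
\end{proof}

Define $G=\pi\circ F_Z\colon\HF(Y)\to\HFnt(M_0)$, and let $x=\Psi_C\in\HF(Y)$.

\begin{lemma}\label{lem:G}
The map $G$ is surjective, and $G(x)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}, it suffices to prove both statements for $\pi\circ F_A$. A $0$-framed meridian cancels a surgery curve, so the triangle for $\mu\subset Y$ contains the exact sequence
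\[
\HF(Y)\xrightarrow{F_A}\HF(M_{-4})\to\HF(S^3)=\F[[U]].
\]
The last term has no $U$-torsion, so by (F2) the second map kills $\HFnt(M_{-4})$. Hence $\HFnt(M_{-4})$ lies in the image of $F_A$.

Next, $F_A(x)=\Psi_X$, where $X=C\cup A$ is glued without the twist. The manifold $X$ is a disk exterior with 2-handles attached along two parallel meridians, framed $+1$ and $-1$. The two cores and the annulus between the meridians form a sphere $S$ of square zero, which generates $H_2(X)$. A spin$^c$ structure on $X$ that is non-torsion on $\partial X$ must pair nontrivially with $S$, and so it is non-torsion on $\partial\nu(S)=S^1\times S^2$. Cutting $X$ along $\partial\nu(S)$ shows that $\pi(\Psi_X)$ is the image of an element of $\HFnt(S^1\times S^2)=0$.
\end{proof}

\begin{proposition}\label{prop:V}
Each of $\mfs_+$ and $\mfs_-$ extends to a spin$^c$ structure $\mft$ on $V$ with $\Psi_{V,\mft}\neq0$.
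\end{proposition}

\begin{proof}
By (F4), $x$ has degree $0$, is fixed by $\iota$, and is not $U$-torsion. By Theorem~\ref{thm:DHM}, it is therefore $v_2$ or $v_1+v_2+v_3$. In both cases
\[
\sigma_*x=x+(v_1+v_3),\qquad \HF(Y)=\F[[U]]\,x\oplus T,
\]
where $T$ is the two-dimensional vector space spanned by $v_1+v_2$ and $v_2+v_3$.

By Lemma~\ref{lem:G}, $G$ kills $\F[[U]]\,x$ and so maps $T$ onto $\HFnt(M_0)$. That space is also two-dimensional, by (F3), so $G$ is injective on $T$. Since $v_1+v_3$ is a nonzero element of $T$,
\[
\pi(\Psi_V)=G(\sigma_*x)=G(v_1+v_3)\neq0 .
\]
Thus $\Psi_{V,\mft}\neq0$ for some $\mft$ extending one of $\mfs_\pm$. By (F4), $\bar\mft$ serves for the other.
\end{proof}

\section{The closed manifolds}\label{sec:closed}

\subsection{The simply connected manifold}

We use Wall's theorem that every automorphism of the intersection form of $\CP\conn9\CPb$ is induced by a diffeomorphism \cite{Wall}.

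\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The manifold $V$ consists of a contractible manifold and five 2-handles. Hence $\E$ is simply connected, $\chi(\E)=12$, and $H_2(\E)\cong\Z^{10}$. Let $\Xi\in H_2(\E)$ be the class of the fiber of $M_0$, so that $\Xi^2=0$.

We first find the intersection form. Since $\lk(\gamma,Q_{-4})=0$, the four copies of $\gamma$ have linking matrix $-I$ in the homology sphere $Y$. The eight $\gamma$-handles of $\E$ thus give a sublattice $8\langle-1\rangle$, represented by surfaces that miss $M_0$. Its orthogonal complement $\Lambda$ is unimodular of rank two and contains $\Xi$. A loop generating $H_1(M_0)$ bounds in both copies of $V$, which gives a class meeting $\Xi$ once. So $\Lambda$ has a basis $\Xi,\Theta$ with $\Xi\cdot\Theta=1$ and $\Theta^2\in\{0,1\}$. This is the form of an $S^2$-bundle over $S^2$, with $\Xi$ as the fiber class. Either bundle becomes $\CP\conn9\CPb$ after eight blow-ups, so there is an isometry
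\[
\alpha\colon H_2(\E)\to H_2(\CP\conn9\CPb)
\]
taking $\Xi$ to the class of an embedded sphere. By Freedman's theorem \cite{Fre}, the two manifolds are homeomorphic.

Next we show that $\Xi$ is not represented by a smoothly embedded sphere in $\E$. The map $\zeta$ preserves the pair $\{\mfs_+,\mfs_-\}$. By Proposition~\ref{prop:V}, there is therefore a spin$^c$ structure $\mfu$ on $\E$ that restricts to $\mfs_+$ on $M_0$ and has nonzero relative invariant on both halves. Adding the Poincar\'e dual of $\Xi$ to $\mfu$ leaves both restrictions unchanged, and changes $c_1(\mfu)^2$ by $\pm8$. As $c_1(\mfu)^2\equiv\sign(\E)\equiv0\pmod 8$, we may assume that $c_1(\mfu)^2=0=2\chi(\E)+3\sign(\E)$. Apply (F5) with $L=\Q\,\Xi$ and $N=M_0$. The two relative invariants are nonzero vectors in dual one-dimensional spaces, so
\[
\Phi_{\E,\mfu,L}=1 .
\]
If a sphere represented $\Xi$, we could instead take $N=S^1\times S^2$ to be the boundary of its neighborhood, and (F2) would give $\Phi_{\E,\mfu,L}=0$.

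Finally, suppose that $\E$ is diffeomorphic to $\CP\conn9\CPb$. The diffeomorphism preserves orientation, since the signature is nonzero, and by Wall's theorem it can be chosen to induce $\alpha$. Then $\Xi$ is represented by an embedded sphere, which we have just ruled out.
\end{proof}

\subsection{The definite quotient}

We use the following case of the classification of Hambleton and Kreck \cite[Theorem C]{HK}. Two closed, oriented, smooth 4-manifolds with fundamental group $\Z/2$ and non-spin universal covers are homeomorphic if their intersection forms on $H_2/\text{torsion}$ are isomorphic.

\begin{lemma}\label{lem:quotient}
Let $X$ be an exotic $\CP\conn9\CPb$, and let $j$ be a smooth, free, orientation-preserving involution of $X$. Then $X/j$ is an exotic $Z_0\conn4\CPb$.
\end{lemma}

\begin{proof}
The quotient has fundamental group $\Z/2$, Euler characteristic $6$, and signature $-4$. Its form is thus unimodular and negative definite of rank four, so it is $4\langle-1\rangle$. Its universal cover $X$ is not spin. The manifold $Z_0\conn4\CPb$ has the same form, and its universal cover is $(S^2\times S^2)\conn8\CPb\cong\CP\conn9\CPb$. Hence the two manifolds are homeomorphic. A diffeomorphism between them would lift to the universal covers.
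\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Apply Lemma~\ref{lem:quotient} to $\E$.
\end{proof}

\section{Free involutions on Dolgachev surfaces}\label{sec:dolgachev}

A Dolgachev surface of type $(p,q)$ is obtained from a rational elliptic surface by logarithmic transformations of coprime multiplicities $p,q>1$ on two smooth fibers. Every such surface is an exotic $\CP\conn9\CPb$, by Donaldson \cite{Don} for type $(2,3)$ and by Friedman and Morgan \cite{FM} in general.

The involution we start from is a variant of one in \cite{SS1}. Making logarithmic transformations compatible with an involution is an idea of Finashin, Kreck, and Viro \cite{FKV}, whose involutions have fixed points. Surgery on a torus preserved by a free involution also appears in \cite{BSS}.

\begin{proof}[Proof of Theorem~\ref{thm:dolgachev}]
Let $T^2=\C/(\Z+i\Z)$, and consider the commuting involutions
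\[
a(w,z)=(-w,-z),\qquad j(w,z)=\bigl(\bar w+\tfrac{1+i}{2},\,\bar z\bigr)
\]
of $T^2\times\C P^1$. The minimal resolution of $(T^2\times\C P^1)/a$ is a rational elliptic surface $E(1)$, fibered by $z^2$, with singular fibers at $z=0,\infty$. Neither $j$ nor $aj$ has a fixed point, since $j$ shifts $\operatorname{Re}w$ by $\frac12$ and $aj$ shifts $\operatorname{Im}w$ by $\frac12$. So $j$ induces a free antiholomorphic involution of $E(1)$.

Fix a real number $z_0>0$. A neighborhood of the fiber $z=z_0$ is the product of $T^2$ with a disk centered at $z_0$. A logarithmic transformation of multiplicity $p$ replaces this neighborhood by the quotient of $T^2\times\Delta$, where $\Delta$ is a small disk centered at $0$, by the free $\Z/p$-action generated by
\[
g(w,s)=\bigl(w+\tfrac ip,\,e^{2\pi i/p}s\bigr).
\]
The gluing, on the set $s\neq0$, is
\[
(w,s)\longmapsto\bigl(w-\tfrac1{2\pi}\log s,\ z_0+s^p\bigr).
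\]
Define $j(w,s)=(\bar w+\frac{1+i}2,\bar s)$ on $T^2\times\Delta$. Then $jg=g^{-1}j$, so $j$ descends to the quotient, and the gluing map commutes with $j$. On the new piece $j$ is free, because $\operatorname{Re}w\in\R/\Z$ is preserved by $g$ and shifted by $\frac12$ under $j$.

Do this with multiplicity $p$ at $z_0=1$ and with multiplicity $q$ at $z_0=2$. The result is a Dolgachev surface with a free antiholomorphic involution. An antiholomorphic involution of a complex surface preserves orientation, so Lemma~\ref{lem:quotient} applies.
\end{proof}

\end{document}
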